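\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\pa{\partial}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\Sd{\mathbb S_d}
\def\Pc{\mathcal P}
\def\Hc{\mathcal H}
\def\Zc{\mathcal Z}
\def\ub{\bar u}
\def\vb{\bar v}

\title{A short proof of comparison for semi-continuous viscosity solutions
of second order PDEs on the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the comparison principle of Bayraktar, Ekren, He and
Zhang for semi-continuous viscosity solutions of second-order PDEs on the
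Wasserstein space. No form of Ishii's lemma is used. Maximizing over the measure
produces a function that is automatically semiconvex in the translation
variable, so Jensen's lemma applies to it directly, and the parallelogram law
controls the resulting errors. The structure condition on the generator is
needed only in a special case.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:pde}
 -\big(\pa_t u+G(\cdot,D_\mu u,D_{x\mu}u,\Hc u)\big)(t,\mu)=0,
 \qquad (t,\mu)\in[0,T)\times\Pc_2(\R^d),
\end{equation}
in which
\[
 \Hc u(t,\mu):=\pa^2_{mm}\,u\big(t,(I_d+m)_\sharp\mu\big)\big|_{m=0}
\]
is the partial Hessian of \cite{ChGa,BEZ} and $\Pc_2(\R^d)$ carries the weak
topology. Such equations describe the control of a conditional law, for
instance in filtering or in mean field control with common noise. Bayraktar,
Ekren, He and Zhang \cite[Theorem 3.1]{BEHZ} proved a comparison principle for
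bounded \emph{semi-continuous} viscosity solutions of \eqref{eq:pde}, and
applied it to filtering and prediction problems. We prove their theorem, under
the same hypotheses on $G$, by a simpler argument.

The proof in \cite{BEHZ} works with $\ub(t,\mu,m)=u(t,(I_d+m)_\sharp\mu)$ and
doubles all three variables. Its core is an Ishii lemma on the Wasserstein
space. To establish it, one maximizes over the measures, takes semi-continuous
envelopes, and applies the Euclidean Ishii lemma in $(t,m)$. One then lifts a
sequence of finite dimensional jets back to the space of measures, shows that
the lifted points converge to a strict maximum point, and passes to closed
jets.

Two observations make all of this unnecessary. The first is that, for a penalty
$P$,
\begin{equation}\label{eq:idea}
 \sup_{\mu}\big\{u\big((I_d+m)_\sharp\mu\big)-P(\mu)\big\}
 =\sup_{\mu}\big\{u(\mu)-P\big((I_d-m)_\sharp\mu\big)\big\}.
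\end{equation}
On the right, $m$ enters only through the penalty. For the penalties we need,
the supremum is therefore semiconvex in $m$, however rough $u$ is. So $m$ does
not have to be doubled or regularized. The second observation is that it is
enough to test the equation at one almost maximal point. The parallelogram law
shows that the derivatives of the test functions at \emph{any} such point are
close to those required by the structure condition, so no limit of jets is
taken. Apart from elementary measure theory, we import only Alexandrov's
theorem and Jensen's lemma in $\R^d$. The Euclidean Ishii lemma is itself
deduced from these two facts in \cite[Appendix]{CIL}.

The work closest to ours is \cite{BEHZ}, from which we take the framework and
the penalty functions. Our splitting of the squared distance at a midpoint
gives, up to additive constants, the functions $\Phi,\Psi$ of
\cite[Lemma 3.1]{BEHZ}. Eliminating the infinite dimensional variable by
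maximization is also done there, and goes back to Lions \cite{Lions} in Hilbert
spaces. In Euclidean space, proving comparison by applying Jensen's lemma
\cite{Jensen} to the sup- and inf-convolutions of \cite{LaLi} is the method of
Jensen, Lions and Souganidis \cite{JLS}. Our contribution is to notice that, by
\eqref{eq:idea}, this older method applies directly to \eqref{eq:pde}.

We mention some further related work. Doubling with the Fourier-Wasserstein
distance and penalizing by a moment are due to Soner and Yan \cite{SY1,SY2}.
Comparison for \eqref{eq:pde} was obtained in \cite{BEZ} for solutions that are
Lipschitz in a distance of this type. Semi-continuous solutions of semi-linear
equations on the torus are treated in \cite{DJS}, with the help of Ishii's
lemma and particle approximations. Sup-convolutions in negative Sobolev norms
are used in \cite{DDJ,CDJM} to obtain convergence rates. The scheme of
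\cite{BEHZ} has been extended to finite measures, without the partial Hessian,
in \cite{EHLT}, and to state- and law-dependent common noise in \cite{BEHZ2},
which relies on the same Ishii lemma. We do not consider these extensions.

Section 2 fixes the notation and the notion of viscosity solution. Section 3
contains the theorem and its proof, followed by a remark on the class of test
functions.

\section{Preliminaries}

\subsection{Notations}

Fix $0<T<\infty$ and a real number $\lambda>\lfloor d/2\rfloor+2$. We write
$\Sd$ for the symmetric $d\times d$ matrices and $|\cdot|$ for the Euclidean
and Frobenius norms. The spaces $B_l^d$ and $B_l^{d\times d}$ consist of the
vector and matrix valued Borel functions on $\R^d$ for which
$|f|_l:=\sup_x|f(x)|/(1+|x|)$ is finite. We abbreviate
$\langle f,\eta\rangle:=\int f\,d\eta$ and $\mu_m:=(I_d+m)_\sharp\mu$.

Let $f_k(x):=(2\pi)^{-d/2}e^{ik\cdot x}$ and
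$\varpi(dk):=(1+|k|^2)^{-\lambda}dk$. Since $2\lambda>d+3$, the measure
$\varpi$ is finite and has a finite third moment. Hence
\[
 K(x):=(2\pi)^{-d}\int e^{ik\cdot x}\,\varpi(dk)
\]
is real, even and $C^2$, and $K,\nabla K,\nabla^2K$ are bounded. For a finite
signed measure $\eta$, put $F_k(\eta):=\langle f_k,\eta\rangle$ and define the
Hilbertian norm $\|\eta\|$ by
\begin{equation}\label{eq:norm}
 \|\eta\|^2:=\int|F_k(\eta)|^2\,\varpi(dk)=\iint K(x-y)\,\eta(dx)\,\eta(dy).
\end{equation}
The Fourier-Wasserstein distance is $\rho_F(\mu,\nu):=\|\mu-\nu\|$. It is
weakly continuous in $(\mu,\nu)$ by dominated convergence.

By Fubini's theorem,
$(K*\eta)(x)=\int \mathrm{Re}\big(F_k(\eta)f_k^*(x)\big)\,\varpi(dk)$, where
$f_k^*$ is the conjugate of $f_k$. If $\eta$ has total variation at most $4$,
then $|F_k(\eta)|\le4$, and H\"older's inequality gives, for $j=0,1,2$,
\begin{equation}\label{eq:holder}
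 \sup_x|\nabla^j(K*\eta)(x)|
 \le\Big(\int|k|^{3j/2}\,\varpi(dk)\Big)^{2/3}
    \Big(\int|F_k(\eta)|^3\,\varpi(dk)\Big)^{1/3}
 \le C\|\eta\|^{2/3}.
\end{equation}
Here and below, $C$ depends only on $d$ and $\lambda$.

Set $\Zc:=[0,T]\times\Pc_2(\R^d)$ and $\Theta:=\Zc\times\R^d$, with the product
topologies. Points of $\Zc$ are denoted by $z=(t,\mu)$ and $w=(s,\nu)$. Linear
combinations of them are measured in the Hilbertian norm
$\|(t,\eta)\|^2:=t^2+\|\eta\|^2$. On $\Theta$ we define
\[
 d_F^2\big((z,m),(w,n)\big):=\|z-w\|^2+|m-n|^2,
 \qquad
 \vartheta(t,\mu,m):=|m|^2+\int|x|^2\,\mu(dx).
\]
The function $\vartheta$ is lower semi-continuous, and its sublevel sets are
compact by Markov's inequality and Prokhorov's theorem. The map
$(\mu,m)\mapsto\mu_m$ is continuous, as one sees by integrating bounded
Lipschitz functions.

\subsection{Derivatives on the space of probability measures}

\begin{definition}\label{def:regular}
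A linear functional derivative of $\psi:\Pc_2(\R^d)\to\R$ is a jointly
continuous function $\delta_\mu\psi(\mu,x)$, of at most linear growth in $x$
for each $\mu$, such that for all $\mu,\nu$,
\[
 \psi(\mu)-\psi(\nu)=\int_0^1
 \big\langle\delta_\mu\psi(\nu+\ell(\mu-\nu),\cdot),\mu-\nu\big\rangle\,d\ell .
\]
We put $D_\mu\psi:=\nabla_x\delta_\mu\psi$ and
$D_{x\mu}\psi:=\nabla_x^2\delta_\mu\psi$. A continuous function on $\Theta$ is
called partial $C^2$-regular if it is $C^{1,2}$ in $(t,m)$ and its derivatives
$(D_\mu,D_{x\mu})$ exist in $B_l^d\times B_l^{d\times d}$ and are continuous in
all variables.
\end{definition}

For fixed $\gamma\in\Pc_2(\R^d)$, expanding \eqref{eq:norm} gives
\begin{equation}\label{eq:derivative}
 \delta_\mu\|\mu-\gamma\|^2=2K*(\mu-\gamma).
\end{equation}
By \eqref{eq:holder}, $\|\mu-\gamma\|^2$ is therefore partial $C^2$-regular.
The derivatives of $\vartheta$ are $\delta_\mu\vartheta=|x|^2$,
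$D_\mu\vartheta=2x$ and $D_{x\mu}\vartheta=\pa^2_{mm}\vartheta=2I_d$.

\subsection{The non-linear PDE and its viscosity solution}

Given $G:\Zc\times B_l^d\times B_l^{d\times d}\times\Sd\to\R$ and
$u:\Zc\to\R$, define
\[
 G^e(t,\mu,m,p,q,X):=G\big(t,\mu_m,p(\cdot-m),q(\cdot-m),X\big),
 \qquad \ub(t,\mu,m):=u(t,\mu_m).
\]

\begin{definition}\label{def:viscosity}
A test function is the sum of a partial $C^2$-regular function and a real
multiple of $\vartheta$. A locally bounded $u$ is a viscosity subsolution
(supersolution) of \eqref{eq:pde} if
\[
 -\pa_t\phi(\theta)
 -G^e\big(\theta,D_\mu\phi(\theta),D_{x\mu}\phi(\theta),
 \pa^2_{mm}\phi(\theta)\big)\le(\ge)\;0
\]
whenever $\phi$ is a test function and $\ub-\phi$ has a local maximum (minimum)
at a point $\theta\in[0,T)\times\Pc_2(\R^d)\times\R^d$.
\end{definition}

This is the notion used in \cite{BEHZ}. The multiple of $\vartheta$ is not
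listed in the definition printed there, but it is part of the test functions in
Step 3 of the proof of \cite[Theorem 3.1]{BEHZ}. Remark~\ref{rmk:test} shows
that the theorem would be false without it.

\section{Jensen's Lemma and the Comparison principle}

A function $\varphi:\R^d\to\R$ is semiconvex if
$\varphi+\frac{\Lambda}{2}|\cdot|^2$ is convex for some $\Lambda\ge0$. Such a
function is continuous, and has the following two classical properties.
\begin{itemize}
\item \emph{Alexandrov's theorem} \cite[Theorem A.2]{CIL}. At almost every
point, $\varphi$ has a second-order Taylor expansion.
\item \emph{Jensen's lemma} \cite[Lemma A.3]{CIL}. If $\varphi$ has a strict
local maximum at $m^*$, then every ball centered at $m^*$ contains a set of
positive measure, at each point of which the sum of $\varphi$ and some linear
function has a local maximum.
\end{itemize}
We use them in the following standard form.

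\begin{lemma}\label{lem:jensen}
Let $U,-V:\R^d\to\R$ be semiconvex, and suppose that $U-V$ attains its maximum
$M$. For every $\e>0$ there are $\hat m\in\R^d$, $X\in\Sd$ and quadratic
polynomials $Q_\pm$ with $\nabla^2Q_\pm=X\pm\e I_d$ such that
$(U-V)(\hat m)\ge M-\e^3$, the function $U-Q_+$ has a local maximum at
$\hat m$, and $V-Q_-$ has a local minimum at $\hat m$.
\end{lemma}

\begin{proof}
Let $m^*$ be a maximum point, and take a ball around it on which
$U-V\ge M-\e^3$. Apply Jensen's lemma to $U-V-\frac\e2|\cdot-m^*|^2$ and
Alexandrov's theorem to $U$ and $-V$. This gives a point $\hat m$ of the ball
at which $U$ and $V$ have second-order expansions, with
$\nabla^2U(\hat m)-\nabla^2V(\hat m)\le\e I_d$. The average $X$ of these two
Hessians satisfies $\nabla^2U(\hat m)<X+\e I_d$ and
$\nabla^2V(\hat m)>X-\e I_d$. Let $Q_+$ and $Q_-$ be the Taylor polynomials of
$U$ and $V$ at $\hat m$, with their Hessians replaced by $X+\e I_d$ and
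$X-\e I_d$.
\end{proof}

The hypothesis on $G$ is \cite[Assumption 3.2]{BEHZ}.

\begin{assumption}\label{ass}
There are a constant $L_G>0$ and a modulus of continuity $\omega_G$ with the
following properties.
\begin{itemize}
\item[(i)] For all $\theta=(t,\mu,m)\in\Theta$ and
$(p_i,q_i,X_i)\in B_l^d\times B_l^{d\times d}\times\Sd$,
\begin{align*}
 &|G^e(\theta,p_1,q_1,X_1)-G^e(\theta,p_2,q_2,X_2)|\\
 &\qquad\le L_G\Big(1+|m|+\int|x|\,\mu(dx)\Big)
 \big(|p_1-p_2|_l+|q_1-q_2|_l+|X_1-X_2|\big).
\end{align*}
\item[(ii)] Let $\e>0$, let $\theta=(t,\mu,m)$ and $\iota=(s,\nu,n)$ be points
of $\Theta$ with $t,s<T$, and set $\kappa:=\frac1\e K*(\mu-\nu)$. For all
$X,Y\in\Sd$ with $X\le-Y$,
\begin{align*}
 &G^e(\theta,\nabla\kappa,\nabla^2\kappa,X)
 -G^e(\iota,\nabla\kappa,\nabla^2\kappa,-Y)\\
 &\qquad\le\omega_G\Big(\frac1\e d_F^2(\theta,\iota)+d_F(\theta,\iota)\Big)
 \Big(1+|m|+|n|+\int|x|\,(\mu+\nu)(dx)\Big).
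\end{align*}
\end{itemize}
\end{assumption}

\begin{remark}
We will use (ii) only with $n=m$ and $Y=-X$, so the theorem below holds under
this special case of it.
\end{remark}

\begin{theorem}[Comparison Principle]\label{thm}
Let Assumption~\ref{ass} hold, and let $u,-v:[0,T]\times\Pc_2(\R^d)\to\R$ be
bounded and upper semi-continuous. If $u$ is a viscosity subsolution of
\eqref{eq:pde}, $v$ is a viscosity supersolution, and
$u(T,\cdot)\le v(T,\cdot)$, then $u\le v$ on $[0,T]\times\Pc_2(\R^d)$.
\end{theorem}

\begin{proof}
\emph{Step 1: Doubling the time and the measure.}
Suppose that $u(z_0)>v(z_0)$ for some $z_0\in\Zc$. Put
$h:=(u-v)(z_0)/(T+2)$ and $B:=\sup u-\inf v$. Fix any $\delta>0$ with
$2\delta\vartheta(z_0,0)\le h$, and for $\e>0$ define
\begin{gather*}
 \tilde u(z,m):=\ub(z,m)-h(T-t)-\delta\vartheta(z,m),\qquad
 \tilde v(w,m):=\vb(w,m)+\delta\vartheta(w,m),\\
 H_\e(z,w,m):=\tilde u(z,m)-\tilde v(w,m)-\frac1{2\e}\|z-w\|^2 .
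\end{gather*}
The functions $\tilde u$, $-\tilde v$ and $H_\e$ are upper semi-continuous, and
their superlevel sets are compact because of the terms in $\vartheta$. So
$H_\e$ attains its maximum $M_\e$ at some $(z^*,w^*,m^*)$, and
$M_\e\ge H_\e(z_0,z_0,0)\ge h$. Since $M_\e$ is nondecreasing in $\e$, it has a
finite limit as $\e\to0$.

\medskip
\noindent\emph{Step 2: Semiconvexity in the translation variable.}
Let $c=(r,\gamma):=\frac12(z^*+w^*)\in\Zc$, and set
\[
 U(m):=\max_{z\in\Zc}\Big\{\tilde u(z,m)-\frac1\e\|z-c\|^2\Big\},\qquad
 V(m):=\min_{w\in\Zc}\Big\{\tilde v(w,m)+\frac1\e\|w-c\|^2\Big\}.
\]
These extrema are attained, for the same reason as in Step 1. By the
parallelogram law, $2\|z-c\|^2+2\|w-c\|^2=\|z-w\|^2+\|z+w-2c\|^2$, and so
\begin{equation}\label{eq:UV}
 U(m)-V(m)=\max_{z,w\in\Zc}\Big\{H_\e(z,w,m)-\frac1{2\e}\|z+w-2c\|^2\Big\}.
\end{equation}
Thus $U-V\le M_\e$, with equality at $m^*$.

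In the definition of $U(m)$, replace $\mu$ by $\mu_{-m}$. This substitution is
a bijection of $\Pc_2(\R^d)$, and \eqref{eq:norm} turns the expression being
maximized into
\[
 A(t,\mu)-\delta|m|^2-\delta\int|x-m|^2\,\mu(dx)
 +\frac2\e\iint K(x-m-y)\,\mu(dx)\,\gamma(dy),
\]
where
$A(t,\mu):=u(t,\mu)-h(T-t)-\frac1\e\big((t-r)^2+\|\mu\|^2+\|\gamma\|^2\big)$
does not depend on $m$. For every $(t,\mu)$, this is a $C^2$ function of $m$
whose Hessian is at least $-\Lambda I_d$, with
$\Lambda:=4\delta+\frac2\e\sup|\nabla^2K|$. Hence $U+\frac\Lambda2|\cdot|^2$ is
a supremum of convex functions, and $U$ is semiconvex. The same substitution
shows that $-V$ is semiconvex.

Let $\hat m,X,Q_\pm$ be given by Lemma~\ref{lem:jensen}. Let
$\hat z=(\hat t,\hat\mu)$ and $\hat w=(\hat s,\hat\nu)$ attain $U(\hat m)$ and
$V(\hat m)$, and write $\hat\theta:=(\hat z,\hat m)$,
$\hat\iota:=(\hat w,\hat m)$. These points attain the maximum in
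\eqref{eq:UV}, so
\begin{equation}\label{eq:almost}
 H_\e(\hat z,\hat w,\hat m)\ge M_\e-\e^3+\frac1{2\e}\|\hat z+\hat w-2c\|^2 .
\end{equation}

\medskip
\noindent\emph{Step 3: Estimates at the almost maximal point.}
Assume that $\e\le1$ and $\e^3\le h/2$. We combine \eqref{eq:almost} with each
of the bounds
\[
 H_\e\le M_\e,\qquad
 H_\e\le M_{2\e}-\frac1{4\e}\|z-w\|^2,\qquad
 H_\e\le B-\delta\big(\vartheta(z,m)+\vartheta(w,m)\big).
\]
This gives, respectively,
\begin{gather}
 \|\hat z+\hat w-2c\|\le\sqrt2\,\e^2,\label{eq:mid}\\
 \frac1{4\e}\|\hat z-\hat w\|^2\le M_{2\e}-M_\e+\e^3\longrightarrow0
 \quad\text{as }\e\to0,\label{eq:close}\\
 \vartheta(\hat\theta)+\vartheta(\hat\iota)\le B/\delta.\label{eq:moment}
\end{gather}
Moreover, $\hat t,\hat s<T$ for all small $\e$. If not, by \eqref{eq:close} and
\eqref{eq:moment} there is a sequence $\e\to0$ along which $\hat\theta$ and
$\hat\iota$ converge to a common point $(T,\mu',m')$. But
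$\ub(\hat\theta)-\vb(\hat\iota)\ge h/2$ by \eqref{eq:almost}, so
semi-continuity gives $(u-v)(T,\mu'_{m'})\ge h/2$, contrary to the hypothesis.

\medskip
\noindent\emph{Step 4: Contradiction by the viscosity inequalities.}
Consider the test functions
\begin{align*}
 \phi_+(z,m)&:=Q_+(m)+\frac1\e\|z-c\|^2+\delta\vartheta(z,m)+h(T-t),\\
 \phi_-(w,m)&:=Q_-(m)-\frac1\e\|w-c\|^2-\delta\vartheta(w,m).
\end{align*}
We have $(\ub-\phi_+)(z,m)\le(U-Q_+)(m)$ everywhere, with equality at
$\hat\theta$. Hence $\ub-\phi_+$ has a local maximum at $\hat\theta$. Likewise,
$\vb-\phi_-$ has a local minimum at $\hat\iota$. Put
\[
 \kappa:=\frac1\e K*(\hat\mu-\hat\nu),\qquad
 g:=\frac1\e K*(\hat\mu+\hat\nu-2\gamma)+\delta|\cdot|^2,\qquad
 E:=(\e+2\delta)I_d .
\]
By \eqref{eq:derivative},
\begin{align*}
 (\pa_t,\delta_\mu,\pa^2_{mm})\phi_+(\hat\theta)
 &=\Big(\tfrac2\e(\hat t-r)-h,\ \kappa+g,\ X+E\Big),\\
 (\pa_t,\delta_\mu,\pa^2_{mm})\phi_-(\hat\iota)
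 &=\Big(\tfrac2\e(r-\hat s),\ \kappa-g,\ X-E\Big).
\end{align*}
For small $\e$ both viscosity inequalities apply, and their difference is
\begin{equation}\label{eq:diff}
\begin{aligned}
 h\le\frac2\e(\hat t+\hat s-2r)
 &+G^e\big(\hat\theta,\nabla(\kappa+g),\nabla^2(\kappa+g),X+E\big)\\
 &-G^e\big(\hat\iota,\nabla(\kappa-g),\nabla^2(\kappa-g),X-E\big).
\end{aligned}
\end{equation}
By \eqref{eq:mid}, the first term on the right is at most $3\e$. By
\eqref{eq:mid} and \eqref{eq:holder},
\[
 |\nabla g|_l+|\nabla^2g|_l+|E|\le C(\e^{1/3}+\delta).
\]
By \eqref{eq:moment} and the Cauchy-Schwarz inequality,
\[
 1+2|\hat m|+\int|x|\,(\hat\mu+\hat\nu)(dx)\le1+2\sqrt{B/\delta}.
\]
Use Assumption~\ref{ass}(i) to remove $g$ and $E$ from both $G^e$ terms in
\eqref{eq:diff}, and then Assumption~\ref{ass}(ii) with $Y=-X$. We obtain
\[
 h\le3\e+\big(1+2\sqrt{B/\delta}\big)
 \Big[2CL_G(\e^{1/3}+\delta)
 +\omega_G\Big(\frac1\e\|\hat z-\hat w\|^2+\|\hat z-\hat w\|\Big)\Big].
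\]
Letting $\e\to0$ and using \eqref{eq:close}, we find
$h\le2CL_G\big(\delta+2\sqrt{B\delta}\big)$. Since $h>0$, $B$ and $C$ do not
depend on $\delta$, this fails for small $\delta$.
\end{proof}

\begin{remark}\label{rmk:test}
If only partial $C^2$-regular functions were allowed in
Definition~\ref{def:viscosity}, comparison would fail even for $G=0$. To see
this, take continuous $\chi_j:\R^d\to[0,1]$ equal to $0$ on $\{|x|\le2^{j-1}\}$
and to $1$ on $\{|x|\ge2^j\}$. The function
\[
 f(\mu):=\sum_{j\ge1}2^{3j/2}\min\big\{\langle\chi_j,\mu\rangle,4^{-j}\big\}
\]
is weakly continuous, and $0\le f\le3$. Fix $\mu\in\Pc_2(\R^d)$, so that
$\langle\chi_j,\mu\rangle=o(4^{-j})$, and let $\pi$ be $\mu$ conditioned on a
ball of positive mass. Take $|x|=2^j$ with $j$ large, and let
$\boldsymbol\delta_x$ be the Dirac mass at $x$. For small $a>0$, passing from
$\mu$ to $\mu+a(\boldsymbol\delta_x-\pi)$ increases $f$ by at least
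$a(|x|^{3/2}-C')$. It increases any $\psi$ with a linear functional derivative,
in the sense of Definition~\ref{def:regular}, by at most $aC'(1+|x|)+o(a)$.
Here $C'$ depends on $\mu,\pi,\psi$ but not on $j$. So $f-\psi$ has no local
maximum, and by translation the same holds for $\mu\mapsto f(\mu_m)-\psi(\mu)$.
Then $u:=f+1-4t/T$ would vacuously be a subsolution, while $v:=0$ is a
supersolution. Yet $u(T,\cdot)\le0$ and $u(0,\cdot)\ge1$.
\end{remark}

\end{document}
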